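\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\sw}{sw}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\Dval}{D_{\mathrm{val}}}
\newcommand{\Dvfm}{D_{\mathrm{vfm}}}

\title{Optimal Distortion of Randomized Voting and Participatory Budgeting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In utilitarian voting, $n$ voters each spread one unit of utility over $m$ candidates, but report only a ranking. A voting rule maps the rankings to a lottery over outcomes. Its {\em distortion} is the worst-case ratio between the optimal social welfare and the expected welfare of this lottery.

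How small can the distortion be? When the outcome is a single winner, the answer is known to be $\Theta(\sqrt m)$ and at most $2\sqrt m$, but the leading constant has been unknown. In participatory budgeting, where the outcome is a set of projects that fits a budget, the order of growth has been open between $\sqrt m$ and $\sqrt m\log m$.

We answer both questions. For a single winner, the optimal distortion is $(1-o(1))\sqrt{2\delta m}\approx 1.0921\sqrt m$, where $\delta=\int_0^\infty \frac{e^{-t}}{1+t}\,\mathrm{d}t$ is the Euler--Gompertz constant. For participatory budgeting it is $\Theta(\sqrt{m\log m})$, whether voters rank projects by value or by value for money. The upper bounds adapt the duality argument for stable committees, in which a defender answers an attacker's lottery by sampling from it. This reduces the problem to an inequality about one voter, and we build the single-winner lower bound from the extremal case of that inequality.
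\end{abstract}

\section{Introduction}
Ballots usually record which candidates a voter prefers, and not by how much. Consider a department choosing one seminar speaker from a long list. One member may care only about her first choice, while another, who submits the same ranking, is almost indifferent. A rule that sees only the rankings cannot tell them apart, so it cannot always find the speaker with the largest total utility. {\em Distortion}~\cite{PR06,BCHLPS15} measures the welfare that is lost in this way.

The same issue arises in {\em participatory budgeting}, where residents rank public projects with different costs and the city funds a set of them. Here the rule must also weigh one expensive project against many cheap ones, and distortion has been used to compare ballot formats for this task~\cite{BNPS21}.

\subsection{Voting Model and Distortion}
\paragraph{Outcomes and Utilities.} There is a set $\N$ of $n$ voters, a set $\C$ of $m$ candidates, and a non-empty family $\F\subseteq 2^{\C}$ of feasible outcomes. Voter $v$ has a utility $u_v(a)\ge 0$ for each candidate $a$. Except in Section~\ref{sec:norm}, we make the standard assumption:
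\begin{quote}
{\bf Unit Sum}: $\sum_{a\in\C}u_v(a)=1$ for every $v\in\N$.
\end{quote}
Utilities are additive, so $u_v(S)=\sum_{a\in S}u_v(a)$. For a lottery $\Delta$ over outcomes, we write $u_v(\Delta)=\E_{S\sim\Delta}[u_v(S)]$. The social welfare of an outcome or a lottery is $\sw(\cdot)=\frac1n\sum_v u_v(\cdot)$.

\paragraph{Distortion.} The rule observes only the ballots. We write $\U_v$ for the compact set of utility functions that are consistent with the ballot of $v$.

\begin{define}[Distortion]
The {\em distortion} of a lottery $\Delta$ over $\F$ is the least $D$ such that $\sw(O)\le D\cdot\sw(\Delta)$ for every $O\in\F$ and every choice of utilities $u_v\in\U_v$.
\end{define}

The {\em optimal distortion} of a setting is the supremum, over all its instances with $m$ candidates and any number of voters, of the least distortion of a lottery. This is the guarantee of the best randomized voting rule.

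\subsection{Two Settings}
\begin{description}
\item[{\sc Single Winner.}] The feasible outcomes are the single candidates. Each voter ranks all candidates, and $u\in\U_v$ if $u$ is non-increasing along the ranking of $v$. We denote the optimal distortion by $D_1(m)$. Boutilier et al.~\cite{BCHLPS15} showed that it is $\Omega(\sqrt m)$ and $O(\sqrt m\log^* m)$. Ebadian, Kahng, Peters, and Shah~\cite{EKPS22} improved the upper bound to $2\sqrt m$.

\item[{\sc Participatory Budgeting.}] Candidate $a$ is a project of cost $c_a\in(0,1]$, and a set is feasible if its total cost is at most $1$. In a {\em ranking by value}, $u(a)$ is non-increasing along the ballot. In a {\em ranking by value for money}, $u(a)/c_a$ is non-increasing along the ballot. We denote the optimal distortions by $\Dval(m)$ and $\Dvfm(m)$. Benad\`e, Nath, Procaccia, and Shah~\cite{BNPS21} showed that both are $O(\sqrt m\log m)$. Both are $\Omega(\sqrt m)$, since unit costs give the previous setting.
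\end{description}
To our knowledge, these are the best bounds available before this work.

\subsection{Main Results}
Our first result determines the optimal distortion for a single winner, including the leading constant. Let
\[
\delta=\int_0^\infty\frac{e^{-t}}{1+t}\,\mathrm{d}t=0.596347\ldots,\qquad\mbox{so that}\qquad\sqrt{2\delta}=1.0921\ldots.
\]

\begin{theorem}\label{thm:single}
For every $m$, we have $D_1(m)\le\sqrt{2\delta m}$. As $m\to\infty$, we have $D_1(m)\ge(1-o(1))\sqrt{2\delta m}$.
\end{theorem}

Our second result closes the gap for participatory budgeting. Neither of the earlier bounds is tight. In particular, budgeting is asymptotically harder than electing one winner.

\begin{theorem}\label{thm:pb}
For every $m$, we have $\Dval(m)\le\sqrt{m(1+\ln m)}$ and $\Dvfm(m)\le 1+\sqrt{m(1+2\ln m)}$. For all sufficiently large $m$, both are at least $0.45\sqrt{m\ln m}$.
\end{theorem}

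The upper bound for rankings by value holds for any feasibility constraint under which each project is feasible on its own. The lower bound needs only two distinct costs. We do not determine the leading constants in this setting.

\subsection{Techniques and Other Results}
We start from the argument that Jiang, Munagala, and Wang~\cite{JMW20}, building on Cheng et al.~\cite{CJMW19}, use to construct stable lotteries over committees. They view stability as a zero-sum game and let the attacker announce a lottery first. The defender replies with samples from that same lottery, and the reply is analyzed for each voter separately.

\paragraph{Welfare-Stable Lotteries.} In their game, the attacker is paid for each voter who prefers its proposal. We instead pay the attacker the amount by which the voter's utility for the proposal could exceed $\lambda$ times her utility for the defender's lottery. Write $t^+=\max(t,0)$.

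\begin{define}[Welfare-Stable Lotteries]\label{def:stable}
Fix $\lambda>0$. The {\em excess} of an outcome $O$ over a lottery $\Delta$ for voter $v$ is
\[
e_v(O,\Delta)=\max_{u\in\U_v}\big(u(O)-\lambda\, u(\Delta)\big)^+.
\]
A lottery $\Delta$ over $\F$ is {\em $(\lambda,\gamma)$-stable} if $\frac1n\sum_v e_v(O,\Delta)\le\gamma/\lambda$ for every $O\in\F$.
\end{define}

In Section~\ref{sec:lottery}, we prove the following.

\begin{theorem}\label{thm:stable}
Let $\lambda>0$.
\begin{enumerate}
\item In the {\sc Single Winner} setting, a $(\lambda,\delta/2)$-stable lottery exists.
\item Let $\F\subseteq 2^{\C'}$ be any non-empty family, where $\C'\subseteq\C$. Suppose each voter $v$ has numbers $h_v(a)$ such that $u(a)\le h_v(a)$ for all $u\in\U_v$ and $a\in\C'$, and $\sum_{a\in\C'}h_v(a)\le H$. Then a $(\lambda,H/4)$-stable lottery over $\F$ exists.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:dist}, we take $\lambda=\sqrt{\gamma m}$ and mix a $(\lambda,\gamma)$-stable lottery evenly with a uniformly random candidate. This has distortion at most $2\sqrt{\gamma m}$, which leads to our upper bounds.

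\paragraph{Lower Bounds.} The constant $\delta/2$ is the maximum of a quadratic function of the probabilities that the attacker puts on one voter's first, second, and later choices. We use the maximizer to construct an election and a distribution over utilities in which no candidate has expected welfare above $(1+o(1))/m$. This shows that copying the attacker loses nothing asymptotically. For participatory budgeting (Appendix~\ref{app:lb}), the additional factor arises because one bundle of cheap projects can appeal to different voters at $\Theta(\log m)$ different depths of their ballots.

\paragraph{Other Normalizations.} The bound of $2\sqrt m$ in~\cite{EKPS22} holds for all {\em balanced} utilities, meaning that $\max_a u(a)\le1\le\sum_a u(a)$. These include approval utilities (values in $\{0,1\}$, not all zero) and unit-range utilities (maximum $1$ and minimum $0$). Our method gives the leading constant for these classes as well.

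\begin{theorem}[Proved in Section~\ref{sec:norm}]\label{thm:balanced}
For balanced, approval, or unit-range utilities, the optimal distortion for a single winner is at most $\sqrt{2m}$ and at least $(1-o(1))\sqrt{2m}$.
\end{theorem}

\subsection{Related Work}
Distortion was introduced by Procaccia and Rosenschein~\cite{PR06}; see~\cite{AFSV21} for a survey. We discuss the two lines of work closest to our proofs.

\paragraph{Stability and Distortion.} The link between stable lotteries and distortion is due to Ebadian et al.~\cite{EKPS22}. They take a stable lottery over committees of size about $\sqrt m$ from~\cite{CJMW19}, select a random member of a random committee, and mix this evenly with a uniformly random candidate. We keep the last step, but apply the duality argument to the excess itself, which is what allows a sharp constant. Changing the payoff in such a game has precedents. It is used for proportional fairness in~\cite{EKPS22} and for Condorcet winning sets in~\cite{CLRVW25}. Generalized stable lotteries also underlie recent progress on {\em metric} distortion~\cite{Shah26,CFHRWY26}, a different model in which voters have costs that obey the triangle inequality.

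\paragraph{Harmonic Scores.} A voter's $j$-th choice has utility at most $1/j$. Boutilier et al.~\cite{BCHLPS15} use this fact in a single-winner rule with distortion $O(\sqrt{m\log m})$, which mixes harmonic scores with the uniform lottery. The rules of Benad\`e et al.~\cite{BNPS21} extend this approach to budgets at the price of another $\sqrt{\log m}$ factor. The second part of Theorem~\ref{thm:stable} uses the same scores and avoids that loss. Our lower bounds refine the construction of~\cite{BCHLPS15}, in which one hidden group of voters has concentrated utilities and all others are indifferent.

\section{Existence of Welfare-Stable Lotteries}\label{sec:lottery}
This section proves Theorem~\ref{thm:stable}. For lotteries $\Delta$ (the defender) and $\Pi$ (the attacker) over $\F$, let
\[
F(\Delta,\Pi)=\E_{O\sim\Pi}\Big[\frac1n\sum_{v\in\N}e_v(O,\Delta)\Big].
\]
A $(\lambda,\gamma)$-stable lottery exists exactly when $\min_\Delta\max_\Pi F(\Delta,\Pi)\le\gamma/\lambda$. The function $F$ is linear in $\Pi$. It is convex and continuous in $\Delta$, because each excess is a maximum over a compact family of affine functions of $\Delta$. Both players choose from a simplex, so the minimax theorem for continuous convex--concave functions~\cite{Sion58} gives
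\begin{equation}\label{eq:minimax}
\min_\Delta\max_\Pi F(\Delta,\Pi)=\max_\Pi\min_\Delta F(\Delta,\Pi)\le\max_\Pi F(\Pi,\Pi).
\end{equation}

\subsection{Per-Voter Guarantee}
By (\ref{eq:minimax}), it suffices to show that every lottery $\Pi$ over $\F$ satisfies
\begin{equation}\label{eq:goal}
\lambda\E_{O\sim\Pi}\big[e_v(O,\Pi)\big]\le\gamma\qquad\forall v\in\N.
\end{equation}

The second part of the theorem follows quickly. Let $x_a$ be the probability that $a\in O$ when $O\sim\Pi$. For $u\in\U_v$, we have $u(\Pi)\ge\sum_{a\in O}u(a)x_a$, and hence
\begin{equation}\label{eq:harmonic}
u(O)-\lambda u(\Pi)\le\sum_{a\in O}u(a)(1-\lambda x_a)\le\sum_{a\in O}h_v(a)(1-\lambda x_a)^+.
\end{equation}
The right side is non-negative, so it bounds $e_v(O,\Pi)$. Taking expectations and using $t(1-t)^+\le\frac14$,
\[
\lambda\E_{O\sim\Pi}\big[e_v(O,\Pi)\big]\le\sum_{a\in\C'}h_v(a)\cdot\lambda x_a(1-\lambda x_a)^+\le\frac H4.
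\]

For the first part, fix $v$ and let $a_1,a_2,\ldots,a_m$ be her ranking. Let $\pi_j$ be the probability of $a_j$ under $\Pi$, and set
\[
y_0=1,\qquad y_j=\big(1-\lambda(\pi_1+\cdots+\pi_j)\big)^+.
\]
Every $u\in\U_v$ satisfies $u(\Pi)\ge u(a_j)(\pi_1+\cdots+\pi_j)$, so
\begin{equation}\label{eq:prefix}
u(a_j)-\lambda u(\Pi)\le u(a_j)\,y_j.
\end{equation}
We have $u(a_j)\le1/j$, and the utility that is uniform on $a_1,\ldots,a_j$ belongs to $\U_v$. Together these give
\begin{equation}\label{eq:excess}
e_v(a_j,\Pi)=\frac{y_j}{j}.
\end{equation}
Whenever $y_j>0$, we have $\lambda\pi_j=y_{j-1}-y_j$. Therefore,
\begin{equation}\label{eq:quadratic}
\lambda\E_{O\sim\Pi}\big[e_v(O,\Pi)\big]=\sum_{j=1}^m\frac{(y_{j-1}-y_j)\,y_j}{j}.
\end{equation}
It remains to bound this sum by $\delta/2$.

\subsection{The Extremal Sequence}
We define three positive sequences:
\[
p_j=\int_0^\infty\Big(\frac{t}{1+t}\Big)^je^{-t}\,\mathrm{d}t\quad(j\ge0),\qquad b_j=p_{j-1}-p_j\quad(j\ge1),\qquad z_j=j\,b_j\quad(j\ge1),
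\]
and we set $z_0=1$. Then $p_0=1$ and $b_1=\delta$. Both $p_j$ and $b_j$ tend to $0$ by dominated convergence. These sequences describe the attacker's best play in (\ref{eq:quadratic}) as $m\to\infty$, namely $\lambda\pi_j=p_j$ and $y_j=z_j$. We use them for both the upper and the lower bound.

\begin{lemma}\label{lem:seq}
For every $j\ge1$,
\begin{equation}\label{eq:rec}
p_j=j(b_j-b_{j+1})=z_{j-1}-z_j.
\end{equation}
Moreover, $\sum_{j\ge i}p_j/j=b_i$ for every $i\ge1$, and $\sum_{j\ge1}p_jb_j=\delta/2$.
\end{lemma}
\begin{proof}
Let $s=t/(1+t)$, so that $\mathrm{d}s/\mathrm{d}t=(1-s)^2$. For $j\ge1$, integration by parts gives
\[
p_j=\int_0^\infty j\,s^{j-1}(1-s)^2e^{-t}\,\mathrm{d}t=j(p_{j-1}-2p_j+p_{j+1})=j(b_j-b_{j+1}).
\]
Next, $z_0-z_1=p_0-b_1=p_1$. For $j\ge2$,
\[
z_{j-1}-z_j=(j-1)(b_{j-1}-b_j)-b_j=p_{j-1}-b_j=p_j.
\]
This proves (\ref{eq:rec}), and shows that $0<z_j\le1$. The first sum telescopes, as $p_j/j=b_j-b_{j+1}$. For the second sum,
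\[
z_{j-1}b_j-z_jb_{j+1}=(z_{j-1}-z_j)b_j+z_j(b_j-b_{j+1})=2p_jb_j.
\]
Summing over $j$ gives $2\sum_jp_jb_j=z_0b_1=\delta$.
\end{proof}

\subsection{Analysis}
Let $\rho_j=z_j/z_{j-1}$ and $g_j=\frac{\rho_j}{2j}=\frac{b_j}{2z_{j-1}}$. By (\ref{eq:rec}), we have $j(2b_j-b_{j+1})=z_j+p_j=z_{j-1}$. Since $1/j=b_j/z_j$, this yields
\[
\frac1j-g_{j+1}=\frac{2b_j-b_{j+1}}{2z_j}=\frac{1}{2j\rho_j}.
\]
The inequality $2y_{j-1}y_j\le\rho_jy_{j-1}^2+y_j^2/\rho_j$ now gives
\[
\frac{(y_{j-1}-y_j)\,y_j}{j}\le\frac{\rho_j}{2j}\,y_{j-1}^2+\Big(\frac{1}{2j\rho_j}-\frac1j\Big)y_j^2=g_j\,y_{j-1}^2-g_{j+1}\,y_j^2.
\]
Summing over $j\le m$, the expression in (\ref{eq:quadratic}) is at most $g_1y_0^2=\delta/2$. This establishes (\ref{eq:goal}) with $\gamma=\delta/2$ and completes the proof of Theorem~\ref{thm:stable}.

\section{Optimal Distortion}\label{sec:dist}
We now turn welfare-stable lotteries into voting rules, and show that the single-winner rule is asymptotically optimal. We recall the statement.

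\begin{restate}{thm:single}
For every $m$, we have $D_1(m)\le\sqrt{2\delta m}$. As $m\to\infty$, we have $D_1(m)\ge(1-o(1))\sqrt{2\delta m}$.
\end{restate}

\subsection{The Voting Rules}
Let $\Unif$ be the lottery that selects one candidate uniformly at random. It gives each voter utility at least $1/m$.

\begin{lemma}\label{lem:mix}
Let $\gamma>0$ and $\lambda=\sqrt{\gamma m}$, and let $\Delta$ be a $(\lambda,\gamma)$-stable lottery over $\F$. For every $O\in\F$ and all utilities $u_v\in\U_v$,
\[
\sw(O)\le\lambda\sw(\Delta)+\lambda\sw(\Unif).
\]
Thus, if single candidates are feasible, the even mixture of $\Delta$ and $\Unif$ has distortion at most $2\sqrt{\gamma m}$.
\end{lemma}
\begin{proof}
By Definition~\ref{def:stable}, $u_v(O)\le\lambda u_v(\Delta)+e_v(O,\Delta)$. Averaging over voters gives $\sw(O)\le\lambda\sw(\Delta)+\gamma/\lambda$. Finally, $\gamma/\lambda=\lambda/m\le\lambda\sw(\Unif)$.
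\end{proof}

\paragraph{Single Winner.} Theorem~\ref{thm:stable} allows $\gamma=\delta/2$. This gives $D_1(m)\le\sqrt{2\delta m}$.

\paragraph{Rankings by Value.} If $a$ is the $j$-th choice of $v$, we take $h_v(a)=1/j$. These numbers sum to at most $1+\ln m$, so Theorem~\ref{thm:stable} allows $\gamma=(1+\ln m)/4$. This gives $\Dval(m)\le\sqrt{m(1+\ln m)}$.

\paragraph{Rankings by Value for Money.} The set $Z=\{a:c_a\le1/m\}$ is feasible. Let $\C'=\C\setminus Z$, and let $\F'$ consist of the feasible subsets of $\C'$, including the empty set. Fix $v$, list $\C'$ in her order as $a_1,\ldots,a_k$, and let $W_j=c_{a_1}+\cdots+c_{a_j}$. Every $u\in\U_v$ satisfies
\[
1\ge\sum_{i\le j}u(a_i)\ge\frac{u(a_j)}{c_{a_j}}\,W_j,
\]
so we may take $h_v(a_j)=c_{a_j}/W_j$. For $j\ge2$ this equals $1-W_{j-1}/W_j\le\ln(W_j/W_{j-1})$. If $k\ge1$, then $W_1>1/m$ and $W_k\le m$, so $\sum_jh_v(a_j)\le1+2\ln m$. The same bound is trivial if $k=0$.

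Apply Theorem~\ref{thm:stable} and Lemma~\ref{lem:mix} to $\F'$ with $\gamma=(1+2\ln m)/4$. For any feasible $O$,
\[
\sw(O)\le\sw(O\setminus Z)+\sw(Z)\le\lambda\sw(\Delta)+\lambda\sw(\Unif)+\sw(Z).
\]
Mixing $\Delta$, $\Unif$, and $Z$ in the proportions $\lambda:\lambda:1$ gives $\Dvfm(m)\le2\lambda+1=1+\sqrt{m(1+2\ln m)}$. This proves the upper bounds in Theorem~\ref{thm:pb}; the lower bounds are in Appendix~\ref{app:lb}.

\subsection{A Matching Election}
All our lower bounds use the following averaging argument.

\begin{lemma}\label{lem:average}
Fix the ballots. Suppose we draw at random a feasible outcome $O$ together with utilities $u_v\in\U_v$, so that $\E[\sw(O)]\ge A$, while $\E[\sw(S)]\le B$ for every fixed $S\in\F$. Then every lottery has distortion at least $A/B$.
\end{lemma}
\begin{proof}
If $\Delta$ has distortion $D$, then $\sw(O)\le D\sw(\Delta)$ in every realization. The lottery $\Delta$ does not depend on the realization, so taking expectations gives $A\le DB$.
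\end{proof}

Fix an integer $J\ge1$. Asymptotic notation below refers to $m\to\infty$ with $J$ fixed. Let
\[
\alpha_J=\sum_{j=1}^J\frac{p_j}{j},\qquad\gamma_J=\sum_{j=1}^Jp_jb_j,\qquad L=\sqrt{m/\gamma_J},\qquad G_j=\lceil b_jL\rceil.
\]

\paragraph{Ballots.} Take disjoint sets of candidates $C_1,\ldots,C_J$ with $|C_j|=G_j$. The other $f=m-O(\sqrt m)$ candidates are {\em fillers}. There is one voter for each tuple $(a_1,\ldots,a_J)\in C_1\times\cdots\times C_J$. She ranks $a_1,\ldots,a_J$ first in this order, then all fillers, and then the remaining candidates.

\paragraph{Utilities.} Choose an index $j\le J$ with probability $p_jb_j/\gamma_J$, and then choose $a^*\in C_j$ uniformly. A voter is {\em active} if her $j$-th choice is $a^*$. An active voter spreads her utility uniformly over her first $j$ choices. Every other voter spreads it uniformly over her first $J+f$ choices. These utilities are consistent with the ballots.

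\subsection{Analysis}
Given $j$, a $1/G_j$ fraction of the voters is active, and each of them has utility $1/j$ for $a^*$. Since $G_j=(1+o(1))b_jL$,
\begin{equation}\label{eq:opt}
\E[\sw(a^*)]\ge\sum_{j=1}^J\frac{p_jb_j}{\gamma_J}\cdot\frac{1}{jG_j}=(1-o(1))\frac{\alpha_J}{\gamma_JL}=(1-o(1))\frac{\alpha_J}{\sqrt{\gamma_Jm}}.
\end{equation}

We next bound the expected welfare of a fixed candidate $a$. If $a$ is a filler, then every voter values it at most $1/f=(1+o(1))/m$. Suppose instead that $a\in C_i$. Only the voters whose $i$-th choice is $a$ can have positive utility for it, and they form a fraction $1/G_i\le1/(b_iL)$ of all voters. Fix one such voter $v$. The probability that the index is $j$ and she is active equals
\[
\frac{p_jb_j}{\gamma_J}\cdot\frac{1}{G_j}\le\frac{p_j}{\gamma_JL}.
\]
In that event her utility for $a$ is $1/j$ if $j\ge i$, and $0$ if $j<i$. When she is not active, it is at most $1/f$. By Lemma~\ref{lem:seq},
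\[
\E[u_v(a)]\le\frac{1}{\gamma_JL}\sum_{j\ge i}\frac{p_j}{j}+\frac1f=\frac{b_i}{\gamma_JL}+\frac1f.
\]
When we multiply by the fraction of such voters, the factor $b_i$ cancels from the main term:
\[
\E[\sw(a)]\le\frac{1}{\gamma_JL^2}+\frac{1}{b_iLf}=\frac{1+o(1)}{m}.
\]
Combining this with (\ref{eq:opt}) and Lemma~\ref{lem:average},
\[
\liminf_{m\to\infty}\frac{D_1(m)}{\sqrt m}\ge\frac{\alpha_J}{\sqrt{\gamma_J}}.
\]
This holds for every $J$. By Lemma~\ref{lem:seq}, $\alpha_J\to\delta$ and $\gamma_J\to\delta/2$ as $J\to\infty$, so the right side tends to $\sqrt{2\delta}$. This completes the proof of Theorem~\ref{thm:single}.

\section{Extensions}
We now change the normalization of utilities, and then discuss how to compute the lotteries.

\subsection{Other Normalizations}\label{sec:norm}
\begin{restate}{thm:balanced}
For balanced, approval, or unit-range utilities, the optimal distortion for a single winner is at most $\sqrt{2m}$ and at least $(1-o(1))\sqrt{2m}$.
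\end{restate}
\begin{proof}
For the upper bound, let $\U_v$ consist of all balanced utilities that are non-increasing along the ballot of $v$. The reduction to (\ref{eq:goal}), inequality (\ref{eq:prefix}), and Lemma~\ref{lem:mix} are unchanged. Since $u(a_j)\le1$, we have $e_v(a_j,\Pi)\le y_j$, and so
\[
\lambda\E_{O\sim\Pi}\big[e_v(O,\Pi)\big]\le\sum_{j=1}^m(y_{j-1}-y_j)\,y_j\le\sum_{j=1}^m\frac{y_{j-1}^2-y_j^2}{2}\le\frac12.
\]
Lemma~\ref{lem:mix} with $\gamma=1/2$ gives distortion at most $\sqrt{2m}$.

For the lower bound, fix $J$ and let $L=\big\lceil\sqrt{2m/(J(J+1))}\,\big\rceil$. Take disjoint sets $C_1,\ldots,C_J$ with $|C_j|=(J+1-j)L$. Their total size is $N=LJ(J+1)/2$, and the other $f=m-N$ candidates are fillers. There is one voter for each tuple $(a_0,a_1,\ldots,a_J)$ in which $a_0$ is a filler and $a_j\in C_j$ for $j\ge1$. She ranks these candidates first, in this order. Draw $a^*$ uniformly from $\bigcup_jC_j$. A voter with $a_j=a^*$ has utility $1$ for $a_0,\ldots,a_j$, and any other voter has utility $1$ for $a_0$ alone. All remaining utilities are $0$. For large $m$, these utilities lie in all three classes.

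Each voter approves $a^*$ with probability $J/N$, so $\E[\sw(a^*)]=J/N$. Each filler has welfare $1/f$. A candidate in $C_i$ occurs in the tuples of a $1/|C_i|$ fraction of voters, and each of them approves it with probability $(J+1-i)/N$. Its expected welfare is therefore $1/(LN)\le1/m$. By Lemma~\ref{lem:average}, the distortion is at least
\[
\frac{fJ}{N}=(1-o(1))\sqrt{\frac{J}{J+1}}\cdot\sqrt{2m}.
\]
Since $J$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Running Time}
For a single winner, (\ref{eq:excess}) expresses each excess as the positive part of an affine function of the lottery. Minimizing the largest average excess is thus a linear program with $O(nm)$ variables and constraints. Taking a rational approximation of $\lambda$, we can achieve the bound of Theorem~\ref{thm:single} to any desired precision in polynomial time.

In participatory budgeting there may be exponentially many outcomes, but we can avoid enumerating them at the loss of a constant factor. Take $h_v$, $\C'$, and $\gamma$ from Section~\ref{sec:dist}, with $\C'=\C$ for rankings by value. Let $\lambda=\lceil\sqrt{\gamma m}\,\rceil$ and $h(a)=\frac1n\sum_vh_v(a)$, so that $\sum_{a\in\C'}h(a)\le4\gamma$. For $a\in\C'$, set
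\[
x_a=\frac1\lambda\Big(1-\frac{\mu\,c_a}{h(a)}\Big)^+,
\]
where $\mu\ge0$ is the least value for which $\sum_ac_ax_a\le1$. It can be found by sorting the ratios $h(a)/c_a$. We have $0\le h(a)(1-\lambda x_a)\le\mu c_a$, with equality on the right when $x_a>0$. Also, either $\mu=0$ or $\sum_ac_ax_a=1$. Hence every feasible $O\subseteq\C'$ satisfies
\[
\sum_{a\in O}h(a)(1-\lambda x_a)\le\mu=\sum_a\mu c_ax_a=\sum_ah(a)\,x_a(1-\lambda x_a)\le\frac\gamma\lambda.
\]
As in (\ref{eq:harmonic}), this implies $\sw(O)\le\lambda\sum_ax_a\sw(a)+\gamma/\lambda$.

Now decompose $x$, in polynomial time, into vertices of the polytope $\{x\in[0,1]^{\C'}:\sum_ac_ax_a\le1\}$. A vertex has at most one fractional coordinate, so its support is the union of two feasible sets. Choosing one of the two at random yields a lottery $\Delta$ that funds each $a$ with probability at least $x_a/2$. Thus $\sw(O)\le2\lambda\sw(\Delta)+\lambda\sw(\Unif)$. Mixing in these proportions, and adding $Z$ as before for rankings by value for money, gives distortion at most $3\lambda+1=O(\sqrt{m\log m})$.

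\section{Open Questions}
\begin{itemize}
\item What are the leading constants for participatory budgeting? Inequality (\ref{eq:harmonic}) ignores the utility that a voter gets from projects outside the attacking set. We expect that a sharp bound must account for it, as (\ref{eq:prefix}) does for a single winner.
\item How large is the difference $\sqrt{2\delta m}-D_1(m)$? We have shown only that it is non-negative and $o(\sqrt m)$.
\item Our single-winner rule solves a linear program. Is the optimal constant also attained by a rule with a short description in terms of scores?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AFSV21} E.~Anshelevich, A.~Filos-Ratsikas, N.~Shah, and A.~A. Voudouris. Distortion in social choice problems: The first 15 years and beyond. In {\em IJCAI}, 2021.
\bibitem{BNPS21} G.~Benad\`e, S.~Nath, A.~D. Procaccia, and N.~Shah. Preference elicitation for participatory budgeting. {\em Management Science}, 67(5):2813--2827, 2021.
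\bibitem{BCHLPS15} C.~Boutilier, I.~Caragiannis, S.~Haber, T.~Lu, A.~D. Procaccia, and O.~Sheffet. Optimal social choice functions: A utilitarian view. {\em Artificial Intelligence}, 227:190--213, 2015.
\bibitem{CFHRWY26} Z.~Cai, F.~Frank, J.~Hastings, P.~Ramakrishnan, K.~Wang, and Q.~Ye. Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259, 2026.
\bibitem{CLRVW25} M.~Charikar, A.~Lassota, P.~Ramakrishnan, A.~Vetta, and K.~Wang. Six candidates suffice to win a voter majority. In {\em STOC}, 2025.
\bibitem{CJMW19} Y.~Cheng, Z.~Jiang, K.~Munagala, and K.~Wang. Group fairness in committee selection. In {\em EC}, 2019.
\bibitem{EKPS22} S.~Ebadian, A.~Kahng, D.~Peters, and N.~Shah. Optimized distortion and proportional fairness in voting. In {\em EC}, pages 563--600, 2022. arXiv:2205.15760.
\bibitem{JMW20} Z.~Jiang, K.~Munagala, and K.~Wang. Approximately stable committee selection. In {\em STOC}, 2020.
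\bibitem{PR06} A.~D. Procaccia and J.~S. Rosenschein. The distortion of cardinal preferences in voting. In {\em Cooperative Information Agents}, 2006.
\bibitem{Shah26} N.~Shah. Draw, then draw: The metric distortion of random-size stable lotteries. arXiv:2608.29308, 2026.
\bibitem{Sion58} M.~Sion. On general minimax theorems. {\em Pacific Journal of Mathematics}, 8(1):171--176, 1958.
\end{thebibliography}

\appendix
\section{Lower Bound for Participatory Budgeting}\label{app:lb}
We complete the proof of Theorem~\ref{thm:pb} by showing that $\Dval(m)$ and $\Dvfm(m)$ are at least $0.45\sqrt{m\ln m}$ for large $m$. Let
\[
L=\Big\lfloor\log_4\frac{\sqrt m}{\ln m}\Big\rfloor,\qquad K=4^L-1,\qquad G=\big\lceil\sqrt{Lm}\,\big\rceil.
\]
Then $L=(1-o(1))\frac{\ln m}{2\ln4}$, $L\le G$, and $GK=o(m)$.

\paragraph{Projects and Voters.} There are $G$ disjoint {\em bundles}, each containing $K$ {\em cheap} projects of cost $1/K$. The other $f=m-GK=(1-o(1))m$ projects are {\em expensive} and cost $1$. A feasible set consists of either one expensive project or at most $K$ cheap ones.

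There is one voter for each tuple $(a_0,B_1,\ldots,B_L)$, where $a_0$ is an expensive project, the sets $B_1,\ldots,B_L$ are subsets of $L$ distinct bundles, and $|B_\ell|=3\cdot4^{\ell-1}$. Note that $|B_1|+\cdots+|B_\ell|=4^\ell-1$.

Let $O$ be a uniformly random bundle. A voter is {\em active at level $\ell$} if $B_\ell\subseteq O$. Each voter is active at no more than one level, and is active with probability $L/G$.

\paragraph{Rankings by Value.} The voter ranks $a_0$ first, then $B_1,\ldots,B_L$ in this order, and then everything else. If she is active at level $\ell$, her utility is uniform on the $4^\ell$ projects in $\{a_0\}\cup B_1\cup\cdots\cup B_\ell$. Otherwise, all her utility is on $a_0$.

\paragraph{Rankings by Value for Money.} The voter ranks $B_1,\ldots,B_L$ first in this order, then all expensive projects, and then everything else. If she is active at level $\ell$, her utility is uniform on $B_1\cup\cdots\cup B_\ell$. Otherwise, her utility is proportional to cost on $B_1\cup\cdots\cup B_L$ and the expensive projects, and is zero elsewhere. In the latter case, her total utility for cheap projects is $1/(f+1)$.

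\paragraph{Analysis.} In both formats, the utilities are consistent with the ballots, and the ballots do not depend on $O$. A voter who is active at level $\ell$ has utility at least $|B_\ell|/4^\ell=3/4$ for $O$. Hence
\[
\E[\sw(O)]\ge\frac{3L}{4G}.
\]

The set of tuples and the definition of the utilities are invariant under permuting the bundles, the projects within a bundle, or the expensive projects. So all cheap projects have the same expected welfare, and so do all expensive projects. The welfares of all projects sum to $1$, so an expensive project has expected welfare at most $1/f$. A voter's expected total utility for cheap projects is at most $L/G+1/f$. There are $GK$ cheap projects, so any $K$ of them have expected welfare at most
\[
\frac1G\Big(\frac LG+\frac1f\Big)\le\frac1m+\frac{1}{Gf}.
\]
Thus every fixed feasible set has expected welfare at most $(1+o(1))/m$. By Lemma~\ref{lem:average}, every lottery has distortion at least
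\[
(1-o(1))\,\frac{3Lm}{4G}=(1-o(1))\,\frac34\sqrt{Lm}=\Big(\frac{3}{4\sqrt{2\ln4}}-o(1)\Big)\sqrt{m\ln m}.
\]
Since $\frac{3}{4\sqrt{2\ln4}}=0.4504\ldots>0.45$, this proves Theorem~\ref{thm:pb}.

\end{document}
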